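\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Prim}{\textup{Prim}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Ideals in C*-algebras from congruence monoids]{Ideals in C*-algebras from actions of congruence monoids: an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be the ring of integers of a number field, and let $R_{\m,\Gamma}\subseteq R$ be a congruence monoid. Bruce proved that the primitive ideals of the C*-algebra of $R\rtimes R_{\m,\Gamma}$ correspond to the sets of primes not dividing $\m$, gave generators for these ideals, and characterized the faithful representations. We give a short, self-contained proof of these results. Conjugation by the isometries attached to the maps $t\mapsto n!+(1+(n!)^2)t$ converges pointwise in norm to the expectation onto the diagonal. From this we deduce that every ideal is generated by members of an explicit family of projections indexed by the finite sets of primes. The primitive ideal space, the faithfulness criterion, and the equality of the full and reduced C*-algebras all follow. No adeles, dilations, or groupoids are used.
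\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical context}
Cuntz associated a simple C*-algebra with the $ax+b$-semigroup over $\mathbb{N}$ in \cite{Cun2}, and Cuntz and Li treated integral domains in \cite{CL}. For the ring of integers $R$ of a number field, Cuntz, Deninger, and Laca studied the left regular C*-algebra of $R\rtimes R^\times$ in \cite{CDL}. This algebra is not simple. Echterhoff and Laca showed in \cite{EL} that its primitive ideal space is the power set of the set of primes of $R$. They used its realization as a full corner in a crossed product over an adelic space, found the quasi-orbits and a point with trivial stabilizer in each of them, and applied a theorem of Sierakowski \cite{Sie}. Li gave generators for the minimal non-zero primitive ideals in \cite{Li3}. In \cite{Li4} he extended the computation to a class of Krull rings, by analyzing the spectrum of the dilated diagonal.

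In \cite{Bru}, Bruce replaced $R^\times$ by an arbitrary congruence monoid. The two theorems of that paper are a faithfulness criterion \cite[Theorem~6.1]{Bru} and a description of the primitive ideal space, including generators for each primitive ideal \cite[Theorem~7.1]{Bru}. To prove the latter, he verifies the independence condition, uses Li's theory \cite{Li1,Li2} to identify the full and reduced algebras and to obtain a groupoid model, and describes this groupoid adelically. He then computes quasi-orbits, finds points with trivial isotropy, and invokes results of Sims and Williams \cite{SW}. Laca and Sehnem later proved a faithfulness criterion for general submonoids of groups under a topological freeness hypothesis, using partial crossed products, see \cite[Section~5]{LS}.

\subsection{Overview of the proof}
We prove both of Bruce's theorems, for all number fields and all congruence monoids, directly from generators and relations. Each finite set $F$ of primes determines a projection $d_F$, and everything is deduced from one statement: \emph{an ideal is generated by the projections $d_F$ that it contains} (Theorem~\ref{thm:generation}).

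The main point is already visible for $R=\mathbb{Z}$. Consider the affine maps
\[
r_n(t)=n!+(1+(n!)^2)t.
\]
Modulo any fixed positive integer, $r_n$ is eventually the identity. On the other hand, two different affine maps $t\mapsto x+at$ and $t\mapsto y+bt$ eventually carry the range of $r_n$ to disjoint sets, because $x-y+(a-b)n!$ is non-zero and too small to be divisible by $1+(n!)^2$. For the corresponding isometries $v_{r_n}$, these two facts say that $v_{r_n}^*Tv_{r_n}$ converges in norm to the diagonal part of $T$. So an ideal contains the diagonal part of each of its elements, and Fej\'er summation shows that it is generated by its intersection with the diagonal. Finally, the diagonal is the closure of a union of finite-dimensional algebras, and each minimal projection of these generates the same ideal as some $d_F$.

The limit formula holds in the universal algebra, and hence in all its quotients at once. This is why we need no analysis of orbits or isotropy, and no general theorem on ideals in crossed products or groupoid algebras. The independence condition is not needed either. We assume only basic ideal theory in $R$, the existence of F{\o}lner sequences in countable solvable groups, and first facts about C*-algebras.

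\subsection{Sources of the ideas}
Removing off-diagonal terms by a compression goes back to Cuntz \cite{Cun1}, and is done with projections in \cite[Lemma~4.12]{CDL}. The idea of using affine maps congruent to the identity modulo a given ideal is one we recall from the proofs of pure infiniteness in \cite[Section~8.2]{CEL} and \cite{Li4}; Lemma~\ref{lem:limit} puts it in the form of a single explicit sequence. The summation argument in Lemma~\ref{lem:fejer} is standard for algebras graded by amenable groups, see Exel \cite[Section~4]{Ex}. For $R\rtimes R^\times$, our projections appear in \cite[Sections~2 and~4]{CDL}, and computations related to Lemma~\ref{lem:move} appear in \cite[Lemma~4.11]{CDL} and \cite[Section~3]{Li3}. Our contribution is to show that these elementary tools alone give the whole ideal structure. All of them are proved below.

\subsection{Organization of this paper}
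Section~\ref{sec:prelim} fixes notation and rewrites the defining relations in terms of cosets. Theorem~\ref{thm:generation} is proved in Section~\ref{sec:generation}. We apply it to faithful representations in Section~\ref{sec:faithful} and to primitive ideals in Section~\ref{sec:prim}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Congruence monoids}
Let $K$ be a number field and $R$ its ring of integers. A modulus $\m$ consists of a non-zero ideal $\m_0$ of $R$ and a set $\m_\infty$ of real embeddings of $K$. A non-zero $a\in R$ coprime to $\m_0$ has a residue $[a]_\m$ in the finite group $(R/\m)^*:=\{\pm1\}^{\m_\infty}\times(R/\m_0)^*$, which records the signs of $a$ at $\m_\infty$ and its class modulo $\m_0$. Fix a subgroup $\Gamma\subseteq(R/\m)^*$. The \emph{congruence monoid} $M:=R_{\m,\Gamma}$ consists of all such $a$ with $[a]_\m\in\Gamma$. Two properties are immediate from the definition:
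\begin{itemize}
\item[(M1)] every non-zero totally positive element of $1+\m_0$ lies in $M$;
\item[(M2)] if $a,c\in M$ and $c/a\in R$, then $c/a\in M$.
\end{itemize}

Write $\cI$ for the set of non-zero ideals of $R$ coprime to $\m_0$, write $\cP$ for the set of primes in $\cI$, and let $\nu_\p$ be the valuation at a prime $\p$. The letters $F,F'$ always denote finite subsets of $\cP$. For $\fa\in\cI$ and $a\in M$, the ideal $(\fa:a):=\{t\in R: at\in\fa\}$ belongs to $\cI$, and
\begin{equation}\label{eq:colon}
\nu_\p((\fa:a))=\max\{0,\nu_\p(\fa)-\nu_\p(a)\}.
\end{equation}
The next lemma is a variant of \cite[Lemma~4.15]{CDL} and \cite[Lemma~3.7]{Bru}.

\begin{lemma}\label{lem:crt}
Given $\fa\in\cI$ and $F$, there are $a\in\fa\cap M$ and $b\in M$ such that $(aR:b)=\fa$ and
\[
(a\p:b)=\fa\p,\qquad(\fa\p:a)=\p\qquad\text{for all }\p\in F.
\]
\end{lemma}
\begin{proof}
We can prescribe non-negative valuations $k_\p$ for an element of $M$ at finitely many $\p\in\cP$. Indeed, the Chinese Remainder Theorem gives an element of $1+\m_0$ with these valuations. Adding a large positive integer from $\m_0\prod\p^{k_\p+1}$ preserves them and puts the element in $M$, by (M1).

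Choose $a\in M$ with the same valuations as $\fa$ at the primes in $F$ and the primes dividing $\fa$. Then $a\in\fa$, so $a\fa^{-1}\in\cI$. Choose $b\in M$ with the same valuations as $a\fa^{-1}$ at the primes in $F$ and the primes dividing $a$. At these primes $\nu_\p(a)-\nu_\p(b)=\nu_\p(\fa)$, and at all others $\nu_\p(a)-\nu_\p(b)\leq0=\nu_\p(\fa)$. The three identities now follow from \eqref{eq:colon}.
\end{proof}

\subsection{The semigroup and its C*-algebras}
We regard $(x,a)\in K\rtimes K^\times$ as the map $t\mapsto x+at$ on $K$, so that the group law is composition, and we put $P:=R\rtimes M$. The algebra $C^*_\lambda(P)$ is generated by the isometries $\delta_r\mapsto\delta_{pr}$ of $\ell^2(P)$, for $p\in P$.

The family $\cJ_P$ of \emph{constructible right ideals} is the smallest family of subsets of $P$ that contains $\emptyset$ and $P$ and is closed under finite intersections and under images and preimages by left multiplications. Li's \emph{full semigroup C*-algebra} $C^*(P)$, see \cite[Definition~2.2]{Li1}, is universal for isometries $v_p$ $(p\in P)$ and projections $e_X$ $(X\in\cJ_P)$ with
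\begin{equation}\label{eq:relations}
v_pv_q=v_{pq},\quad v_pe_Xv_p^*=e_{pX},\quad e_Xe_Y=e_{X\cap Y},\quad e_\emptyset=0,\quad e_P=1.
\end{equation}

It is more convenient to index the projections by
\[
\cC:=\{x+\fa: x\in R,\ \fa\in\cI\}\cup\{\emptyset\}.
\]
This family is closed under finite intersections and under $C\mapsto pC$ for $p\in P$. Put $p^{-1}(C):=\{t\in R: p(t)\in C\}$. If $p=(x,a)$, then $p(t)\equiv p(t')$ modulo $\fa$ exactly when $t\equiv t'$ modulo $(\fa:a)$. So the non-empty sets $p^{-1}(C)$ with $C\in R/\fa$ are the cosets of $(\fa:a)$, each occurring once. In particular, $\cC$ is closed under preimages.

\begin{lemma}[cf.\ {\cite[Proposition~3.4]{Bru}}]\label{lem:cosets}
The map $C\mapsto\widetilde C:=\{r\in P: rR\subseteq C\}$ is a bijection from $\cC$ onto $\cJ_P$. It respects intersections, and images and preimages under elements of $P$.
\end{lemma}
\begin{proof}
Intersections and preimages are clearly respected, and $p\widetilde C\subseteq\widetilde{pC}$. If $r\in\widetilde{pC}$, then the affine map $p^{-1}r$ sends $R$ into $C\subseteq R$. Its coefficients therefore lie in $R$, and $p^{-1}r\in\widetilde C$ by (M2). Thus images are respected too, and the range of our map contains $\cJ_P$. With $a,b$ as in Lemma~\ref{lem:crt}, the coset $x+\fa$ is the preimage of $(0,a)R$ under $(-bx,b)$, so the range is exactly $\cJ_P$. Finally, $\widetilde{x+\fa}=(x+\fa)\times(\fa\cap M)$ and $\fa\cap M\neq\emptyset$, which gives injectivity.
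\end{proof}

From now on we write $e_C$ for $e_{\widetilde C}$, and read \eqref{eq:relations} with $X,Y\in\cC$ and $e_R=1$. The closed span $D$ of the $e_C$ is a commutative C*-algebra, the \emph{diagonal}. It contains the projections
\[
f_\fa:=\sum_{C\in R/\fa}e_C\quad(\fa\in\cI),\qquad d_F:=\prod_{\p\in F}(1-f_\p),
\]
where $d_\emptyset=1$. Note that $f_\fb\leq f_\fa$ when $\fb\subseteq\fa$. Let $p=(x,a)\in P$. Since $v_p=e_{pR}v_p$ and $C\cap pR=p(p^{-1}(C))$, we have
\begin{equation}\label{eq:pullback}
v_p^*e_Cv_p=e_{p^{-1}(C)},\qquad v_p^*f_\fa v_p=f_{(\fa:a)}.
\end{equation}
The map $T\mapsto v_p^*Tv_p$ is multiplicative on $D$, because $v_pv_p^*\in D$.

\section{Generators for the ideals of $C^*(R\rtimes R_{\m,\Gamma})$}\label{sec:generation}

Ideals in C*-algebras are closed and two-sided, and $\langle S\rangle$ denotes the ideal of $C^*(P)$ generated by $S$. This section is devoted to the following result.

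\begin{theorem}\label{thm:generation}
Every ideal $J$ of $C^*(P)$ satisfies $J=\langle d_F: d_F\in J\rangle$.
\end{theorem}

\subsection{Reduction to the diagonal}
An element of the form $v_p^*e_Cv_q$, with $p,q\in P$ and $C\in\cC$, will be called a \emph{monomial of degree $p^{-1}q$}.

\begin{lemma}\label{lem:monomials}
The set $G:=P^{-1}P$ is a subgroup of $K\rtimes K^\times$. The product of monomials of degrees $g$ and $h$ is a monomial of degree $gh$, and the monomials span a dense subspace of $C^*(P)$.
\end{lemma}
\begin{proof}
For $q=(x,a)$ and $r=(y,b)$ in $P$, put $q':=(-bx,b)$ and $r':=(-ay,a)$. Then $q'q=r'r=(0,ab)$. Hence $qr^{-1}=(q')^{-1}r'$, so $G$ is a group, and $v_qv_r^*=v_{q'}^*e_{abR}v_{r'}$. Using $v_pe_C=e_{pC}v_p$ and its adjoint, we get
\[
(v_p^*e_Cv_q)(v_r^*e_{C'}v_s)=v_{q'p}^*\,e_{q'C\cap abR\cap r'C'}\,v_{r's},
\]
a monomial of degree $p^{-1}qr^{-1}s$. The monomials also include the generators and are closed under adjoints.
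\end{proof}

Every non-zero ideal of $R$ contains $n!$ for all large $n$. So, by (M1),
\[
r_n:=(n!,\,1+(n!)^2)
\]
belongs to $P$ for all large $n$.

\begin{lemma}\label{lem:limit}
The norm limit $E(T):=\lim_nv_{r_n}^*Tv_{r_n}$ exists for every $T\in C^*(P)$. The linear contraction $E$ fixes $v_p^*e_Cv_q$ if $p=q$ and annihilates it otherwise. Moreover, $E(J)\subseteq J\cap D$ for every ideal $J$.
\end{lemma}
\begin{proof}
Let $T=v_p^*e_Cv_q$. If $p=q$, then by \eqref{eq:pullback} either $T=0$ or $T=e_{C'}$ for a coset $C'$ of some $\fb\in\cI$. Once $n!\in\fb$, the map $r_n$ is the identity modulo $\fb$, so $r_n^{-1}(C')=C'$ and $v_{r_n}^*Tv_{r_n}=T$.

Now suppose that $p=(x,a)$ and $q=(y,b)$ are different. We have
\[
v_{r_n}^*Tv_{r_n}=v_{pr_n}^*\,e_{pr_nR\cap C\cap qr_nR}\,v_{qr_n}.
\]
Modulo $1+(n!)^2$, all elements of $pr_nR$ are congruent to $x+a\,n!$, and all elements of $qr_nR$ to $y+b\,n!$. So the two sets can meet only if
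\[
z_n:=\frac{x-y+(a-b)\,n!}{1+(n!)^2}
\]
lies in $R$. The coordinates of $z_n$ in a $\mathbb{Z}$-basis of $R$ tend to $0$, and $z_n\neq0$ for large $n$. Thus, for large $n$, we have $z_n\notin R$ and $v_{r_n}^*Tv_{r_n}=0$.

The maps $T\mapsto v_{r_n}^*Tv_{r_n}$ are linear contractions, so by Lemma~\ref{lem:monomials} they converge at every $T$ to an element of $D$. Each of them preserves $J$, and hence so does $E$.
\end{proof}

\begin{lemma}\label{lem:fejer}
Every ideal $J$ of $C^*(P)$ satisfies $J=\langle J\cap D\rangle$.
\end{lemma}
\begin{proof}
For each $g\in G$, choose $p,q\in P$ with $g=p^{-1}q$, and put
\[
E_g(T):=v_p^*E(v_pTv_q^*)v_q.
\]
Lemma~\ref{lem:limit} gives $E_g(J)\subseteq\langle J\cap D\rangle$. If $T$ is a monomial of degree $h$, then $v_pTv_q^*$ is a monomial of degree $phq^{-1}$. Hence $E_g(T)=T$ if $h=g$, and $E_g(T)=0$ otherwise.

Represent $C^*(P)$ faithfully and unitally on a Hilbert space $H$, and let $u$ be the left regular representation of $G$. The operators $v_p\otimes u_p$ and $e_C\otimes1$ satisfy \eqref{eq:relations}, so they define a representation $\Delta$ of $C^*(P)$ on $H\otimes\ell^2(G)$. For a finite non-empty set $\Sigma\subseteq G$, let $W_\Sigma$ be the isometry $\eta\mapsto|\Sigma|^{-1/2}\eta\otimes1_\Sigma$. Then
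\begin{equation}\label{eq:fejer}
W_\Sigma^*\Delta(T)W_\Sigma=\sum_{g\in\Sigma\Sigma^{-1}}\frac{|g\Sigma\cap\Sigma|}{|\Sigma|}\,E_g(T)\qquad(T\in C^*(P)).
\end{equation}
Indeed, both sides are bounded and linear in $T$, and both multiply a monomial of degree $h$ by $|h\Sigma\cap\Sigma|/|\Sigma|$.

Since $G$ is countable and solvable, we may let $\Sigma$ run through a F{\o}lner sequence, so that this factor tends to $1$ for each $h$. The left side of \eqref{eq:fejer} is contractive in $T$, so it converges to $T$ for every $T\in C^*(P)$. When $T\in J$, the right side lies in $\langle J\cap D\rangle$.
\end{proof}

\subsection{Projections in the diagonal}
For a coset $C=x+\fa$ in $\cC$, put
\[
d_{C,F}:=e_C\prod_{\p\in F}(1-f_{\fa\p}).
\]

\begin{lemma}\label{lem:move}
We have $\langle d_{C,F}\rangle=\langle d_F\rangle$.
\end{lemma}
\begin{proof}
Take $a,b$ from Lemma~\ref{lem:crt}. Applying \eqref{eq:pullback} to each factor gives
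\begin{gather*}
v_{(x,a)}^*\,d_{C,F}\,v_{(x,a)}=d_F,\qquad
v_{(-bx,b)}^*\,d_{aR,F}\,v_{(-bx,b)}=d_{C,F},\\
v_{(0,a)}^*\,d_{aR,F}\,v_{(0,a)}=d_F.
\end{gather*}
The first line shows that $\langle d_F\rangle\subseteq\langle d_{C,F}\rangle\subseteq\langle d_{aR,F}\rangle$. Since $d_{aR,F}\leq v_{(0,a)}v_{(0,a)}^*$, the second shows that $d_{aR,F}=v_{(0,a)}d_Fv_{(0,a)}^*\in\langle d_F\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
For $\fc\in\cI$, let $\cC_\fc$ be the finite set of cosets of ideals dividing $\fc$, and let $D_\fc$ be the span of $\{e_C: C\in\cC_\fc\}$. These finite-dimensional C*-algebras form a directed family with dense union in $D$. Each map $D_\fc/(J\cap D_\fc)\to D/(J\cap D)$ is injective, hence isometric, so the union of the $J\cap D_\fc$ is dense in $J\cap D$. Moreover, $J\cap D_\fc$ is spanned by minimal projections of $D_\fc$. By Lemmas~\ref{lem:fejer} and~\ref{lem:move}, it is enough to show that every minimal projection $\varepsilon$ of $D_\fc$ has the form $d_{C,F}$.

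The set of $C\in\cC_\fc$ with $\varepsilon\leq e_C$ contains $R$ and is closed under intersections, so it has a smallest member $C_\varepsilon$. For $C\in\cC_\fc$, the product $\varepsilon e_C$ equals $\varepsilon$ if $C_\varepsilon\subseteq C$ and equals $0$ otherwise. Thus $C_\varepsilon$ determines the character of $D_\fc$ belonging to $\varepsilon$, and hence determines $\varepsilon$.

Write $C_\varepsilon=x+\fa$ and $F:=\{\p\in\cP:\fa\p\mid\fc\}$, so that $d_{C_\varepsilon,F}\in D_\fc$. Let $\varepsilon'$ be any minimal projection of $D_\fc$, with $C_{\varepsilon'}=y+\fb$. Then $\varepsilon'\leq d_{C_\varepsilon,F}$ if and only if $y+\fb\subseteq x+\fa$ and $\fa\p\nmid\fb$ for all $\p\in F$. As $\fb\mid\fc$, this happens exactly when $y+\fb=x+\fa$, that is, when $\varepsilon'=\varepsilon$. Therefore $\varepsilon=d_{C_\varepsilon,F}$.
\end{proof}

\section{Faithful representations}\label{sec:faithful}

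\subsection{Representations attached to sets of primes}
To tell ideals apart, we use the following variations on the left regular representation.

\begin{proposition}\label{prop:reps}
For each $A\subseteq\cP$ there are a unital representation $\pi_A$ of $C^*(P)$ and a unit vector $\xi$ in its space such that
\[
\pi_A(f_{\p^n})=1\quad(\p\in A,\ n\geq1),\qquad\pi_A(f_\p)\xi=0\quad(\p\in\cP\setminus A).
\]
For $A=\emptyset$ we may take the left regular representation on $\ell^2(P)$.
\end{proposition}
\begin{proof}
Define subsets of $K\rtimes K^\times$ by $Y_\emptyset:=\emptyset$ and
\[
Y_{x+\fa}:=(x+\fa)\times\{k\in M^{-1}M:\nu_\p(k)\geq\nu_\p(\fa)\text{ for all }\p\in\cP\setminus A\}.
\]
Then $Y_C\cap Y_{C'}=Y_{C\cap C'}$ and $pY_C=Y_{pC}$ for $p\in P$. So the left translations by $P$ on $\ell^2(Y_R)$ and the projections onto the subspaces $\ell^2(Y_C)$ satisfy \eqref{eq:relations}. This defines $\pi_A$.

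If $\p\in A$, the sets $Y_C$ with $C\in R/\p^n$ partition $Y_R$. If $\p\in\cP\setminus A$, no $Y_C$ with $C\in R/\p$ contains $(0,1)$. Thus $\xi:=\delta_{(0,1)}$ works. Finally, elements of $M^{-1}M$ have valuation $0$ at the primes outside $\cP$. For $A=\emptyset$, property (M2) therefore gives $Y_C=\widetilde C$, and in particular $Y_R=P$.
\end{proof}

\begin{corollary}[{\cite[Proposition~4.1]{Bru}}]\label{cor:reduced}
Every $d_F$ is non-zero, and the left regular representation is an isomorphism of $C^*(P)$ onto $C^*_\lambda(P)$.
\end{corollary}
\begin{proof}
Since $\pi_\emptyset(d_F)\xi=\xi$, no $d_F$ lies in $\ker\pi_\emptyset$, so this kernel is zero by Theorem~\ref{thm:generation}. The range is $C^*_\lambda(P)$ because the $v_p$ generate $C^*(P)$: with $a,b$ as in Lemma~\ref{lem:crt}, we have $e_{x+\fa}=ww^*$ for $w=v_{(-bx,b)}^*v_{(0,a)}$.
\end{proof}

All our results about $C^*(P)$ thus apply equally to $C^*_\lambda(P)$.

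\subsection{The faithfulness criterion}
In \cite[Theorem~6.1]{Bru}, the condition below is imposed on one ideal $\fa$ from each class in a quotient of the ray class group. That theorem follows from the next one, which says that any single $\fa$ suffices. For $\fa=R$, compare the joint properness condition of \cite{LS}.

\begin{theorem}\label{thm:faithful}
Fix $\fa\in\cI$. A *-homomorphism $\psi$ from $C^*(P)$ to a C*-algebra is injective if and only if
\[
\psi\Big(\prod_{i=1}^m(e_\fa-e_{y_i+\fa_i})\Big)\neq0
\]
whenever $y_i\in R$ and $\fa_i\in\cI$ satisfy $y_i+\fa_i\subsetneq\fa$ for $1\leq i\leq m$.
\end{theorem}
\begin{proof}
Given such cosets, we have $\fa_i\subsetneq\fa$, so $\fa_i\subseteq\fa\p_i$ for some $\p_i\in\cP$. The product then dominates $d_{\fa,F}$ with $F=\{\p_1,\dots,\p_m\}$, which is non-zero by Lemma~\ref{lem:move} and Corollary~\ref{cor:reduced}. This proves necessity.

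If $\ker\psi\neq0$, then $\ker\psi$ contains some $d_F$ by Theorem~\ref{thm:generation}, and we may enlarge $F$ to be non-empty. By Lemma~\ref{lem:move}, $\psi(d_{\fa,F})=0$. But
\[
d_{\fa,F}=\prod_{\p\in F}\ \prod_{C\in\fa/\fa\p}(e_\fa-e_C)
\]
is a product of the stated form.
\end{proof}

\section{The primitive ideal space}\label{sec:prim}

The \emph{power-cofinite topology} on the power set $2^{\cP}$ has as a base the sets $U_F:=\{A\subseteq\cP: A\cap F=\emptyset\}$.

For each $\p\in\cP$, choose $n_\p\geq1$ and $t_\p\in M$ with $\p^{n_\p}=t_\p R$. This is possible because the class group of $K$ and the group $(R/\m)^*$ are finite. Bruce takes the least such $n_\p$, but any choice will do. For $A\subseteq\cP$, put
\[
I_A:=\Big\langle 1-\sum_{x\in R/t_\p R}v_{(x,t_\p)}v_{(x,t_\p)}^*\ :\ \p\in A\Big\rangle,
\]
with $I_\emptyset=\{0\}$.

\begin{theorem}[{\cite[Theorem~7.1]{Bru}}]\label{thm:prim}
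Each $I_A$ is primitive, and $A\mapsto I_A$ is a homeomorphism from $2^{\cP}$ onto $\Prim(C^*(P))$. Moreover, $A\subseteq B$ if and only if $I_A\subseteq I_B$.
\end{theorem}

In view of Theorem~\ref{thm:generation}, we first determine which $d_F$ lie in $I_A$.

\begin{lemma}\label{lem:member}
We have $d_F\in I_A$ if and only if $F\cap A\neq\emptyset$.
\end{lemma}
\begin{proof}
The generator of $I_A$ indexed by $\p$ is $1-f_{\p^{n_\p}}$. If $\p\in F\cap A$, then $d_F\leq1-f_\p\leq1-f_{\p^{n_\p}}$, so $d_F\in I_A$. If $F\cap A=\emptyset$, then $\pi_A(d_F)\xi=\xi$, whereas $\pi_A(I_A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prim}]
Clearly $A\subseteq B$ implies $I_A\subseteq I_B$, and the converse follows from Lemma~\ref{lem:member} applied to singletons. In particular, $A\mapsto I_A$ is injective.

\emph{Each $I_A$ is primitive.} The states of $C^*(P)$ that vanish on $I_A$ and on all $f_\p$ with $\p\in\cP\setminus A$ form a weak*-closed face of the state space. This face is non-empty by Proposition~\ref{prop:reps}, so it contains a pure state $\varphi$. The kernel $J$ of the GNS representation of $\varphi$ is primitive and contains $I_A$. If $F\cap A=\emptyset$, then $\varphi(d_F)\geq1-\sum_{\p\in F}\varphi(f_\p)=1$, so $d_F\notin J$. By Lemma~\ref{lem:member}, every $d_F$ in $J$ therefore lies in $I_A$, and Theorem~\ref{thm:generation} gives $J=I_A$.

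\emph{Each primitive ideal $J$ is some $I_A$.} Put $A:=\{\p\in\cP: I_{\{\p\}}\subseteq J\}$, so that $I_A\subseteq J$. Suppose that $d_F\in J$; then $F\neq\emptyset$ because $J$ is proper. By Lemma~\ref{lem:member}, any $d_{F'}$ in $\bigcap_{\p\in F}I_{\{\p\}}$ has $F'\supseteq F$, so $d_{F'}\leq d_F$ and $d_{F'}\in J$. Theorem~\ref{thm:generation} gives $\bigcap_{\p\in F}I_{\{\p\}}\subseteq J$. Primitive ideals are prime, so $I_{\{\p\}}\subseteq J$ for some $\p\in F$. Thus $F\cap A\neq\emptyset$ and $d_F\in I_A$. By Theorem~\ref{thm:generation} again, $J=I_A$.

\emph{The topologies agree.} The open subsets of $\Prim(C^*(P))$ are the sets $\{J: I\not\subseteq J\}$, where $I$ is an ideal. By Theorem~\ref{thm:generation}, such a set is the union of the open sets $\{J: d_F\notin J\}$ with $d_F\in I$. The sets $\{J: d_F\notin J\}$ therefore form a base, and by Lemma~\ref{lem:member} they are exactly the images of the sets $U_F$.
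\end{proof}

\end{document}
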